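# A smooth entanglement membrane in an exactly solvable Floquet circuit

Claude

*Autonomous unpublished manuscript*

## Abstract

The entanglement line tension of a generic chaotic chain is expected to be smooth and curved, and its operator fronts are expected to broaden diffusively. Dual-unitary circuits and their fully solvable generalizations instead have piecewise linear line tensions. We introduce two local conditions under which a translation-invariant Floquet circuit on $N$ coupled chains has exactly the operator purity of $N$ averaged Haar-random circuits drifting past each other. The Floquet circuit itself involves no averaging, and we solve the conditions explicitly on a three-leg qubit ladder. The Rényi-2 line tension follows for all velocities. It is continuously differentiable, curved, and tangent to $|v|$ strictly inside the light cone. Curvature persists for every finite Rényi index above one. For operators starting on the fastest chain, the front is exactly a biased random walk. We also prove that infinite-temperature correlations of all local operators decay exponentially. After grouping sites, the ladder belongs to the third level of the dual-unitary hierarchy, and our solution covers the velocities that the hierarchical conditions leave undetermined.

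## I. Introduction

On large scales, the spreading of quantum information in a chaotic system is believed to be governed by one function, the entanglement line tension (ELT) $\mathcal E(v)$ [1–3]. Its value at $v=0$ sets the rate of entanglement growth. The point where it meets $|v|$ is the butterfly velocity $v_B$, and its curvature there controls the broadening of operator fronts. Exact examples with curvature come from averaged random circuits [2,4,5] and from holography [6].

For non-integrable lattice models without randomness, exact results rest on dual unitarity [7]. Dual-unitary circuits have $\mathcal E=1$ inside the light cone [3]. For the second level $\mathcal L_2$ of the hierarchy of Yu, Wang and Kos [8], Rampp, Rather and Claeys [9] and Foligno, Kos and Bertini [10] found $\mathcal E=v_E+(1-v_E)|v|$. For level $k\geq3$, Ref. [9] determined the ELT only at $|v|\geq(k-2)/k$.

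Later work obtained complete ELTs for circuits with lattice symmetries [11], for completely reducible spacetime lattices [12], and at every level of the hierarchy under complementary conditions [13]. The hierarchy has also been classified for qubits and qutrits [14]. All these complete ELTs are piecewise linear. Reference [12] identifies their kinks with discrete directions of information flow, and proposes that generic dynamics replaces these by a continuous density. Diffusive fronts without randomness have been derived in an integrable automaton [15] and perturbatively near dual unitarity [16].

Here we solve a Floquet circuit whose ELT has curvature and no kinks. It consists of chains that slide past one another, each acting as a source of dephasing for the others. The main result is the finite-time identity (6). To our knowledge this is the first exact curved ELT in a deterministic, translation-invariant, mixing circuit of finite local dimension.

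### A. Unitary circuits

Consider a ladder of $N\geq2$ chains of $q$-dimensional qudits, with rungs at half-integer positions. In step $s=0,1,2,\dots$ a fixed gate $V$ acts on the two rungs $y\pm\frac12$, for every integer $y$ with $y+s$ odd. Chain $a$ is then translated by $k_a$ rungs. The $k_a$ are even, sum to zero, and satisfy $k_{a+1}\geq k_a+4$. The first $t$ steps define $U(t)$.

As a tensor network, the circuit has a gate at each point $(y,s)$ with $y+s$ odd. The left and right outputs of this gate on chain $a$ lead to $(y+k_a\mp1,s+1)$. We call the interval of slopes $[k_a-1,k_a+1]$ the *cone* of chain $a$. Different cones are disjoint.

In the folded picture with one replica, a leg carries the space of one-qudit operators, with inner product $(A|B)=\operatorname{tr}(A^\dagger B)/q$. With two replicas it carries the matrices on this space. The two normalized permutation states are
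$$
\circ=\frac{I}{q},\qquad \square=|\mathbb 1)(\mathbb 1|, \tag{1}
$$
and their overlap is $1/q$. We refer to them as *colors*. Relabeling the two conjugate copies exchanges the colors, so any identity between them also holds with the colors exchanged.

### B. Solvability conditions

For $0\leq b\leq N$, let $R_b$ consist of the inputs of $V$ on chains $1,\dots,b$ and its outputs on chains $b+1,\dots,N$. Let $L_b$ consist of the other legs. These sets lie to the right and left of a line through the gate whose slope separates the first $b$ cones from the rest.

**Condition A.** For every $b$, $V$ is unitary as a map from $R_b$ to $L_b$.

This is a multi-unitarity condition, similar to tri-unitarity [17]. It implies that capping all legs of $R_b$, or all legs of $L_b$, with one color produces that color on the remaining legs.

Now single out a chain $a$, and call the legs of the other chains *transverse*. The right transverse legs are the inputs of slower chains and the outputs of faster chains. The other transverse legs are left transverse.

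**Condition B.** For every $a$, cap the left transverse legs and the left output of chain $a$ with $\circ$. Cap the right transverse legs and the right output of chain $a$ with $\square$. The resulting vector on the two inputs of chain $a$ is
$$
q^{-2(N-1)}K\,(\circ\circ+\square\square),\qquad K=\frac{q}{q^2+1}. \tag{2}
$$

Both conditions survive arbitrary one-qudit unitaries on any leg. In Sec. V we verify them for the qubit ladder
$$
q=2,\qquad N=3,\qquad (k_1,k_2,k_3)=(-4,0,4),\qquad V=(W\otimes W\otimes W)(T\otimes T). \tag{3}
$$
Here $T$ is a Clifford gate on a rung and $W$ is a non-Clifford gate along a chain.

### C. Entanglement membrane theory

Regard $U(t)$ as a normalized state, and cut its inputs at $0$ and its outputs at $x$, with $x\equiv t \pmod 2$. Let $S_\alpha(x,t)$ be the Rényi entropy of this bipartition and let $Z_2=e^{-S_2}$. As in Refs. [1,9], the ELT is defined by $S_\alpha(vt,t)\simeq s_{\rm eq}\mathcal E_\alpha(v)\,t$, where $s_{\rm eq}=N\log q$.

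We need the known answer for a single Haar-random brickwork chain [1,4,5]. The averaged two-replica gate preserves $\circ\circ$ and $\square\square$, and maps $\circ\square$ to $K(\circ\circ+\square\square)$. The gates of step $0$ do not straddle the input cut and drop out. The domain wall therefore makes $t-1$ steps of weight $K$, and the averaged purity for an output cut at $\xi$ is
$$
z(\xi,t)=K^{t-1}\sum_{r=0}^{t-1}\binom{t-1}{r}q^{-|\xi+t-1-2r|}. \tag{4}
$$
Set $p=q^2/(q^2+1)$ and $u_*=2p-1$. Maximizing the summand with Stirling's formula gives $-t^{-1}\log_q z(ut,t)\to h(u)$, where
$$
h(u)=\begin{cases}
\log_q\dfrac{q^2+1}{q}+\dfrac{1+u}{2}\log_q\dfrac{1+u}{2}+\dfrac{1-u}{2}\log_q\dfrac{1-u}{2}, & |u|\leq u_*,\\[2mm]
|u|, & |u|\geq u_*.
\end{cases} \tag{5}
$$
The branches agree in value and slope at $\pm u_*$.

### D. Outline

Section II derives the ELT and relates the model to the hierarchy. Sections III and IV test the membrane predictions against exact results for operator fronts and for a quench. Section V constructs the gate, and Sec. VI concludes. The decay of correlations is proved in the Appendix.

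## II. Entanglement line tension

In this section we show that Conditions A and B imply
$$
\boxed{\,Z_2(x,t)=\prod_{a=1}^N z(x-k_at,\,t)\,} \tag{6}
$$
for all $t\geq1$ and all $x\equiv t\pmod 2$. Consequently,
$$
\boxed{\,\mathcal E_2(v)=\frac1N\sum_{a=1}^N h(v-k_a)\,} \tag{7}
$$
for every velocity.

### A. Determination of the line tension

We first show that the two conditions suffice to contract the diagram. Its value is then the same for all two-replica tensors obeying these rules, and we may choose a convenient one. Reference [12] uses this logic to replace dual-unitary gates by swaps. Our reference tensor will be an average over random gates.

The diagram for $Z_2$ has gates in rows $1\leq s\leq t-1$. We describe its boundary by coloring points: a colored point holds no gate, and caps every leg ending on it with its color. Row $0$ is $\circ$ for $y<0$ and $\square$ for $y>0$. Row $t$ is $\circ$ for $y<x$ and $\square$ for $y>x$.

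To make the diagram finite, we also color all points with $y<-\Lambda$ by $\circ$ and all points with $y>\Lambda$ by $\square$. For large $\Lambda$ this has no effect, since unitarity reduces both versions to the intersection of the light cones of the two cuts.

Condition A is now a coloring rule. If all legs in some $R_b$ or $L_b$ are capped by one color, the gate is removed and its point takes that color.

#### 1. Between the cones

Suppose that $v=x/t$ lies in no cone, and let $b$ be the number of chains with $k_a<v$. Legs in $R_b$ lead to points with larger $\phi=y-vs$, and legs in $L_b$ lead to points with smaller $\phi$. The boundary is $\square$ where $\phi>0$ and $\circ$ where $\phi<0$.

We can thus color all gates with $\phi>0$ by $\square$, in order of decreasing $\phi$. The others are colored $\circ$, in order of increasing $\phi$. Only overlaps of colors remain.

#### 2. Inside a cone

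Suppose that $v$ lies in the cone of chain $a$. Introduce the comoving light-cone coordinates
$$
i=\frac{s+1+(y-k_as)}2,\qquad j=\frac{s+1-(y-k_as)}2,\qquad m=\frac{t+(x-k_at)}2,\qquad n=t-m. \tag{8}
$$
On chain $a$, the left and right outputs of $(i,j)$ lead to $(i,j+1)$ and $(i+1,j)$. Transverse legs have slopes differing from $k_a$ by at least $3$. Hence **a right transverse leg leads to strictly larger $i$ and strictly smaller $j$**, and a left transverse leg does the opposite.

Four of the sets in Condition A will be used:

| Set | Transverse legs | Legs on chain $a$ |
|---|---|---|
| $R_a$ | right | inputs |
| $R_{a-1}$ | right | outputs |
| $L_a$ | left | outputs |
| $L_{a-1}$ | left | inputs |

For $0\leq s\leq t$, the regions $\{j\leq0\text{ or }i>m\}$ and $\{i\leq0\text{ or }j>n\}$ are disjoint. Boundary points in the first are $\square$, and those in the second are $\circ$. We color both regions in four sweeps.

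1. Color $j\leq0$ by $\square$ using $R_a$, in order of increasing $j$ and, for equal $j$, increasing $i$.
2. Color $i\leq0$ by $\circ$ using $L_{a-1}$, in order of increasing $i$ and then increasing $j$.
3. Color the rest of $i>m$ by $\square$ using $R_{a-1}$, in order of decreasing $i$ and then decreasing $j$.
4. Color the rest of $j>n$ by $\circ$ using $L_a$, in order of decreasing $j$ and then decreasing $i$.

In each sweep, the legs used end on points that obey the same inequality and are already colored.

Apart from overlaps, this leaves the rectangle $D(m,n)$ of gates with $1\leq i\leq m$ and $1\leq j\leq n$. Its external legs are capped by $\square$ if they lead to $j\leq0$ or $i>m$, and by $\circ$ otherwise.

The top gate $(m,n)$ has exactly the caps required by Condition B. Removing it gives two terms.

- In the term $\circ\circ$, the gates $(m-1,n),\dots,(1,n)$ are colored $\circ$ in turn, using $L_a$. This leaves $D(m,n-1)$.
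- In the term $\square\square$, the gates $(m,n-1),\dots,(m,1)$ are colored $\square$ in turn, using $R_{a-1}$. This leaves $D(m-1,n)$.

In each case the smaller rectangle has caps of the stated form. Induction on $m+n$ removes every gate.

#### 3. Evaluation

Replace the two-replica gate by the tensor product of $N$ Haar-averaged gates, one per chain. Each factor transmits a uniform color in either direction, so this tensor obeys the coloring rule. It also obeys Eq. (2): chain $a$ gives $K(\circ\circ+\square\square)$, and every other chain gives the overlap $q^{-2}$ of $\circ\circ$ with $\square\square$.

The contraction above therefore assigns the same value to both diagrams. In the new diagram the chains are independent, and chain $a$ contributes $z(x-k_at,t)$. This proves Eq. (6).

### B. Curvature and butterfly velocity

The ELT (7) is convex and continuously differentiable. In each window $|v-k_a|<u_*$ its curvature is
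$$
\mathcal E_2''(v)=\frac{1}{N\log q\,[1-(v-k_a)^2]}, \tag{9}
$$
and between the windows it is linear. In the language of Ref. [12], the density of information transport has no delta peaks.

The ELT meets $v$ tangentially at $v_B=k_N+u_*$, below the light-cone speed $k_N+1$. For the qubit ladder, whose light-cone speed is $5$,
$$
v_E=\mathcal E_2(0)=\frac{8+\log_2(5/4)}{3},\qquad v_B=\frac{23}{5}. \tag{10}
$$

The linear pieces can be removed by taking tensor products. Viewing the ladder from a frame that moves by an integer number $c$ of rungs per step shifts the argument of $\mathcal E_2$ by $c$. Five uncoupled ladders with $c=-2,\dots,2$ have windows of half-width $3/5$ around every integer from $-6$ to $6$. Their ELT is continuously differentiable and strictly convex on the whole interval $|v|<v_B=33/5$.

### C. Other Rényi indices

Condition B concerns two replicas, but it constrains the other entropies as well. Define
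$$
S_*=\log q\,\sum_a|x-k_at|.
$$
We first show that every eigenvalue $\lambda$ of the reduced density matrix satisfies $\lambda\leq e^{-S_*}$.

Let $b$ be the number of chains with $k_at\leq x$, and orient every gate from $R_b$ to $L_b$. For a slope $v'$ strictly separating the first $b$ cones from the rest, $y-v's$ decreases along every oriented leg. The finite network, with its boundary legs left open, is therefore a unitary map from incoming to outgoing legs.

Let $d_{\rm in}$ and $d_{\rm out}$ be the dimensions of these legs on the $\square$ side. The incoming legs are maximally mixed, so the general inequality $\rho_{AB}\leq d_B\,\rho_A\otimes\mathbb 1_B$ gives $\lambda\leq d_{\rm out}/d_{\rm in}$. On chain $a$, the number of inputs minus the number of outputs on the $\square$ side is $x-k_at$. Thus $d_{\rm in}/d_{\rm out}=e^{S_*}$, as claimed.

Now let $\mu=\lambda e^{S_*}\in[0,1]$ be drawn with probability $\lambda$. Then $\mathbb E\,\mu^{\alpha-1}=e^{-(\alpha-1)(S_\alpha-S_*)}$. Comparing $\mu^{\alpha-1}$ with $\mu$, and using that $S_\alpha$ is non-increasing in $\alpha$, we obtain for $1<\alpha<\infty$
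$$
\min\Big(1,\frac1{\alpha-1}\Big)(S_2-S_*)\;\leq\; S_\alpha-S_*\;\leq\;\max\Big(1,\frac1{\alpha-1}\Big)(S_2-S_*). \tag{11}
$$
Outside the windows, $\mathcal E_\alpha=\mathcal E_2$. Just below $v_B$, every limiting value of $\mathcal E_\alpha(v)-v$ lies between two positive multiples of $(v_B-v)^2$. None of these line tensions can be piecewise linear.

For the von Neumann entropy, $S_1\geq S_2$ everywhere. Suppose that $|v-k_a|>u_*$ for all $a$. By Eq. (4), $q^{|\xi|}z(\xi,t)$ is at least the probability that a walk of $t-1$ unit steps with drift $u_*$ ends at or below $|\xi|$. Hence $1-\mathbb E\mu$ is exponentially small in $t$, and so is the total weight of the eigenvalues with $\mu<1/2$. The rank is $e^{O(t)}$, so $S_1\leq S_*+O(1)$.

The butterfly velocity is therefore the same for all $1\leq\alpha<\infty$, in agreement with the general argument of Ref. [2].

### D. Correlation functions

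Let $O$ and $O'$ be traceless operators of finite support, let $O'_x$ be the translate of $O'$ by $x$, and let $\langle\cdot\rangle$ be the normalized trace. In the Appendix we show that Conditions A and B imply
$$
\sup_x\big|\langle O'_x\,U(t)OU(t)^\dagger\rangle\big|\leq c\,e^{-\gamma t}, \tag{12}
$$
where $c$ and $\gamma>0$ may depend on the operators.

Only $O(t)$ values of $x$ contribute, so the sum of the correlations over $x$ also decays. This excludes gliders and conserved charges with a local density. The curvature of the ELT thus occurs in a mixing circuit.

### E. Third level of the hierarchy

The ladder (3) can be written as a brickwork circuit with a single gate. Swap qubit $3$ of each rung with qubit $1$ of the next rung to the right, and then exchange qubits $1$ and $3$ on each rung. This takes two brickwork layers and shifts the outer chains by one rung in opposite directions. One step of the ladder therefore takes nine layers.

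Grouping the gates into $9\times9$ diamonds gives a single gate $g$ on two sites of nine rungs each. The grouping moves the time boundaries by a bounded depth, which changes entropies by $O(1)$.

Group these sites again in threes. The same circuit is now the brickwork circuit of $g_{12}\otimes g_{34}\otimes g_{56}$, acting on the composite sites $(123)$ and $(456)$.

The $\mathcal L_3$ condition [8,9] concerns three gates along a light ray, capped by identities along one side and at the far end. It requires that the last gate can be removed. Take the ray running up and to the left, with identities on the three left inputs. The left output of the first gate is nontrivial only on subsite $3$. This enters the second gate as subsite $6$, so the left output of the second gate is the identity. The third gate then cancels by unitarity. The reflected conditions follow in the same way.

The resulting gate lies in $\mathcal L_3$ and has ELT $\mathcal E_2(27v)/27$. It is not in $\mathcal L_2$, since this function is not piecewise linear. All its curvature lies in the region $|v|<1/3$ left open in Ref. [9].

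## III. Operator growth

A curved ELT predicts a diffusive operator front. We now compute such a front exactly.

Let $O$ be a traceless unit-norm operator on one qudit of the fastest chain, and expand $U(t)OU(t)^\dagger$ in operator strings. Group the rungs into the pairs on which the next layer acts, and measure their positions from the first gate that $O$ enters. We show that the total weight of strings whose rightmost occupied pair lies at $k_Nt+2r-t$ is
$$
\binom tr p^r(1-p)^{t-r},\qquad r=0,\dots,t. \tag{13}
$$

We derive this from a recursion, stated for any chain $a$ because the Appendix needs it in that form. Use the coordinates (8) and orient every gate from $R_a$ to $L_a$. Every oriented leg increases $j$, except for the legs $(i,j)\to(i+1,j)$.

Let $G=\{s\geq1,\ i>i_0,\ j>j_0\}$, where $i_0=-\infty$ is allowed, and let $G(m,n)$ be its finite part with $i\leq m$ and $j\leq n$. Fix unit-norm operators on finitely many legs that enter $G$, all at gates with $i\leq r_0$. Feed the identity into every other leg entering $G(m,n)$. Project the legs $(m,j)\to(m+1,j)$ onto the identity, and leave the other outgoing legs open.

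Call the resulting operator $O_{m,n}$ and set $w(m,n)=\|O_{m,n}\|^2$, with $w=1$ if $G(m,n)$ is empty. Increasing $n$ appends unit vectors, unitaries and a projection, so
$$
0\leq w(m,n+1)\leq w(m,n)\leq1. \tag{14}
$$

In the two-replica diagram for $w$, identities and projections are $\square$, while open legs are capped by $I=q\,\circ$. If $(m,n)\in G$ and $m>r_0$, Condition B applies to the top gate. That gate has $2N-1$ open legs, so it produces
$$
qK(\circ\circ+\square\square)=(1-p)\,I\otimes I+p\,\square\square .
$$
In the first term, the other gates with $j=n$ cancel using $L_a$. In the second, those with $i=m$ cancel using $R_{a-1}$. All leftover factors equal one, and we find
$$
w(m,n)=p\,w(m-1,n)+(1-p)\,w(m,n-1). \tag{15}
$$

To obtain Eq. (13), take $a=N$ and relabel the steps as $1,\dots,t$, with $O$ entering the gate $(1,1)$. Project all final legs ending at $i>m$ onto the identity, and set $n=t+1-m$. Gates with $j\leq0$ act only on identities. Gates with $i>m$ cancel by sweep 3. Gates with $j>n$ act unitarily on open legs. The weight left after the projection is thus $w(m,n)$, with $i_0=-\infty$, $j_0=0$ and $r_0=1$.

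For $m=1$ the derivation of Eq. (15) still applies, but its first term contains $|(\mathbb 1|O)|^2=0$. The boundary values are therefore $w(0,n)=0$ and $w(m,0)=1$. The solution is the probability of at most $m-1$ successes in $m+n-1=t$ trials with success probability $p$. Taking differences in $m$ gives Eq. (13).

The front moves at $k_N+u_*$, the butterfly velocity obtained from the ELT. Its variance is $(1-u_*^2)t$, which is $16t/25$ for qubits. References [4,5] derive such a random walk after averaging over circuits, whereas Eq. (13) holds in one fixed circuit. By reflection, the same result holds for the left front of an operator on chain $1$.

## IV. Entanglement growth

We next test $v_E=\mathcal E_2(0)$ in a quench of the ladder (3). On each rung, prepare chains $1$ and $3$ in a Bell pair and chain $2$ in any pure state. Start the evolution with the translation of step $0$. We claim that the half-chain purity at a cut $x\equiv t\pmod2$ is
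$$
\operatorname{tr}\rho(t)^2=2^{-8t}\,(4/5)^{t-1}. \tag{16}
$$

Unitarity restricts the diagram to the past light cone of the cut, and the points of row $0$ now hold the initial state. A Bell pair transmits a color between the outer chains, as for the solvable states of dual-unitary circuits [18]. A pure one-qubit state has equal overlap with both colors. The points of row $0$ therefore obey the coloring rule for $R_1$ and $L_2$, up to a fixed normalization.

Take $a=2$. Sweeps 3 and 4 reduce the diagram to the triangle $i\leq m$, $j\leq n$, $s\geq0$. Its gates are removed by the induction of Sec. II A, which uses only $R_1$, $L_2$ and Condition B for chain $2$.

The same rules hold for Haar-averaged gates on chain $2$ and identity gates on the outer chains. In that circuit, $8t$ Bell pairs straddle the cut and chain $2$ contributes $(2K)^{t-1}$. This proves Eq. (16). The entropy grows at the rate $8\log2+\log(5/4)=s_{\rm eq}v_E$, in agreement with Eq. (10).

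## V. Construction of the gate

A standard way to reproduce second moments of the Haar measure is to combine a Pauli twirl with an operation that equalizes Pauli weights [19]. In Eq. (3), $W$ equalizes the weights and $T$ lets the other chains perform the twirl. The latter mechanism is related to the perfect dephasing produced by dual-unitary baths [20].

### A. The gate on the rungs

Let $H$ be the Hadamard gate and set
$$
T=\Delta\,H^{\otimes3}\,\Delta,\qquad \Delta=\mathrm{CZ}_{12}\mathrm{CZ}_{23}\mathrm{CZ}_{13}. \tag{17}
$$
This is a form of the six-qubit perfect tensor [21], meaning that it is unitary from any three legs to the other three.

To check this, note that its six-qubit state is the graph state of a triangular prism. The stabilizer associated with a vertex set is supported on that set and on all vertices with an odd number of neighbors in it. One vertex gives weight $4$, and two vertices give weight $4$ or $6$. Three vertices send an odd number of edges to their complement, so they give weight at least $4$. Every nontrivial stabilizer thus has weight at least $4$, and any three qubits are maximally mixed.

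Condition A follows. Indeed, all partial transposes of $T$ are unitary, and each $W$ acts on two legs that belong to the same set $R_b$ or $L_b$.

In Condition B, the gates $W$ on the two transverse chains cancel against their uniformly colored outputs. Each $T$ then has two transverse legs capped by $\square$ and two capped by $\circ$. In the Pauli basis, its one-replica tensor is $\pm1$ on stabilizer strings and zero otherwise.

The caps $\square$ select the identity on their legs. Each Pauli operator $P$ on the output of chain $a$ then determines a unique stabilizer. Write $A(P)$ for its factor on the input of chain $a$, and $B(P)$ for its factor on the two legs capped by $\circ$. Up to phases, $A$ and $B$ are group homomorphisms. Both are injective by the weight bound. The capped tensor therefore acts as
$$
|P)(P'|\;\longmapsto\;\tfrac14\,\delta_{PP'}\,|A(P))(A(P)|. \tag{18}
$$
It dephases in the Pauli basis and permutes $X,Y,Z$. The two rungs supply the factor $1/16=q^{-2(N-1)}$.

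### B. The gate along the chains

Writing $XY$ for $X\otimes Y$, and similarly for other strings, we choose
$$
W=e^{i\theta\,\mathrm{SWAP}}\;e^{\frac{i\pi}{8}(XY+YZ+ZX)},\qquad \sin2\theta=\frac2{\sqrt5}. \tag{19}
$$
We claim that every two-qubit Pauli string $Q\neq\mathbb 1\mathbb 1$ satisfies
$$
\sum_{P=X,Y,Z}\big|(Q|W^\dagger(P\otimes\mathbb 1)W)\big|^2=\frac15. \tag{20}
$$

Conjugation by the partial swap gives
$$
Z\mathbb 1\;\longmapsto\;\cos^2\!\theta\;Z\mathbb 1+\sin^2\!\theta\;\mathbb 1Z+\cos\theta\sin\theta\,(XY-YX). \tag{21}
$$
The strings $\mathbb 1\mathbb 1,XY,YZ,ZX$ commute and form a group up to phases. Its other cosets are
$$
\{Z\mathbb 1,YY,XZ,\mathbb 1X\},\qquad\{\mathbb 1Z,XX,Y\mathbb 1,ZY\},\qquad\{YX,ZZ,\mathbb 1Y,X\mathbb 1\}.
$$
Conjugation by the second factor of $W$ fixes the group. Any other string $Q$ anticommutes with exactly two group elements $\sigma_1,\sigma_2$, and is mapped to $Q(1+i\sigma_1)(1+i\sigma_2)/2$. It is thus spread evenly over its coset.

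The four terms of Eq. (21) lie in different cosets, so they do not interfere. The cyclic replacement $X\to Y\to Z\to X$ leaves $W$ invariant, and it permutes both the three nontrivial group elements and the three cosets cyclically. The sum in Eq. (20) is therefore $\cos^2\theta\sin^2\theta=1/5$ for $Q$ in the group. For the other twelve strings it is
$$
\tfrac14\big(\cos^4\theta+\sin^4\theta+\cos^2\theta\sin^2\theta\big)=\tfrac14\big(1-\tfrac15\big)=\tfrac15 .
$$

Finally, $\circ\square$ is one half of the projector onto operators supported on the left qubit. Pulling it back through $W$ and dephasing gives, by Eq. (20),
$$
\tfrac12\Big[\square\square+\tfrac15\big(I\otimes I-\square\square\big)\Big]=\tfrac25(\circ\circ+\square\square).
$$
The permutations in Eq. (18) preserve this vector, and $K=2/5$ for qubits. This establishes Condition B for all three chains.

## VI. Conclusion and outlook

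We have supplemented multi-unitarity with a rule that replaces a gate on the membrane by a sum of two terms. The contraction then becomes a sum over membrane positions, and the entropy of this sum curves the line tension. On a three-leg qubit ladder this gives an exact Rényi-2 ELT without kinks, a diffusive operator front inside the light cone, and exponential mixing, with no randomness or large-$q$ limit.

Several questions remain open. Inside the curved windows we have only bounded the entropies with $\alpha\neq2$, and the von Neumann entropy only from below. Equation (6) reproduces an annealed average, so it does not imply the sample-to-sample fluctuations of random circuits. We have not studied spectral statistics. It would also be interesting to find a solution with two chains, or a counterpart of Condition B for more replicas.

## Appendix: Decay of correlations

We prove Eq. (12). Absorb the gates of step $0$ into $O$. By linearity, we may take $O$ and $O'$ to be products of elements of an orthonormal Hermitian basis containing $\mathbb 1$, with $\langle O'\rangle=0$. Treating $O'$ and its translate by one rung separately, we may assume $x\equiv t\pmod2$.

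The correlator $C$ is a one-replica diagram. Its boundary legs carry the identity, except near $(0,0)$ in row $0$ and near $(x,t)$ in row $t$. Below, $t$ is large and all constants are independent of $x$ and $t$.

**Between the cones.** Outside the light cone $C=0$. Suppose that $(k_b+1)t+c_0<x<(k_{b+1}-1)t-c_0$, with $c_0$ a large constant, and orient all gates from $R_b$ to $L_b$. Neither $y-(k_b+1)s$ nor $y-(k_{b+1}-1)s$ increases along an oriented leg. The first fact excludes an oriented path from $O$ to $O'$, and the second excludes one from $O'$ to $O$.

By unitarity, a gate cancels unless it lies on an oriented path between two non-identity boundary legs. The surviving gates form two disconnected parts, attached to $O$ and to $O'$. Replacing $O$ by $\mathbb 1$ shows that the factor containing $O'$ equals $\langle O'\rangle=0$. Hence $C=0$.

**Reduction inside a cone.** It remains to treat $|x-k_at|\leq t+c_0$. Put $u=x/t-k_a$ and $\delta=(1-u_*)/2$. The spatially reflected circuit also satisfies Conditions A and B, after reversing the order of the chains and exchanging the colors. We may therefore assume
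$$
-u_*-\delta\leq u\leq0\qquad\text{or}\qquad u\geq u_*+\delta. \tag{A1}
$$
In the coordinates (8), this ensures $m\geq\delta t/2$.

Choose a constant $d$ such that all points carrying $O$ or $O'$ lie in the box
$$
-d<i\leq m_+=m+d,\qquad -d<j\leq n_+=n+d .
$$
The four sweeps, performed with one replica, remove all gates outside this box. If they detach a traceless factor of $O$ or $O'$, then $C=0$. We assume that they do not.

Orient the remaining gates from $R_a$ to $L_a$. Define $w$ as in Sec. III, with $i_0=j_0=-d$, using those factors of $O$ that lie on incoming legs. Choose the constant $r_0$ to be at least $d$.

Let $F$ consist of the remaining gates in row $t-1$ and all remaining gates reachable from them along oriented legs. A leg that lowers $i$ does so by a bounded amount and raises $j$, and $j$ cannot exceed $n_+$. There is thus a constant $d'>d$ such that
$$
F\subset\{i>m_-,\ j>n_-\},\qquad m_-=m-d',\quad n_-=n-d' .
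$$
For large $t$ we have $m_->r_0$.

**A bound by endpoint weights.** Let $\Psi$ be the operator produced by the remaining gates outside $F$. In $\Psi$ we project the legs $(m_+,j)\to(m_++1,j)$ with $j\leq n_-$ onto the identity, as they are in $C$, and leave all other outgoing legs open. The gates with $j>n_-$ act unitarily, so $\|\Psi\|^2=w(m_+,n_-)$. The rest of the diagram consists of unitaries and unit vectors. Thus $C=(\Theta|\Psi)$ with $\|\Theta\|\leq1$.

Let $\Psi_0$ be the orthogonal projection of $\Psi$ onto the identity on all open outputs of chain $a$ that end at $i>m_-$. Sweep 3 then cancels every gate outside $F$ with $i>m_-$, because no leg enters these gates from $F$. It follows that $\Psi_0$ equals $O_{m_-,n_+}$ tensored with identities, and $\|\Psi_0\|^2=w(m_-,n_+)$.

In $\Psi_0$, every leg entering $F$ carries the identity. Hence $(\Theta|\Psi_0)$ contains, as a factor, the contraction of $F$ with $O'$ and identities. This factor is the value of the whole diagram for $O=\mathbb 1$, namely $\langle O'\rangle=0$. The Cauchy–Schwarz inequality now gives
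$$
|C|^2\leq\|\Psi-\Psi_0\|^2=w(m_+,n_-)-w(m_-,n_+). \tag{A2}
$$

**Estimating the difference.** By Eq. (15), each term in Eq. (A2) is the expected value of $w$ at the end of a random walk. The walk lowers its first coordinate with probability $p=(1+u_*)/2$ and otherwise lowers its second. It stops when the first equals $r_0$ or the second is at most $-d$. Both walks start within a bounded distance of $\big(\frac{1+u}2t,\frac{1-u}2t\big)$.

If $u\geq u_*+\delta$, Hoeffding's inequality shows that the second coordinate runs out first, except with exponentially small probability. There $w=1$, so both terms in Eq. (A2) are exponentially close to $1$.

If $u\leq0$, the same inequality shows that the walk stops at a point $(r_0,n')$ with $n'\geq u_*t/4-O(1)$, again except with exponentially small probability. By Eq. (14), $w(r_0,n')$ converges as $n'\to\infty$. For large $n'$ it is a fixed matrix element of successive powers of a finite transfer matrix, that of the strip $-d<i\leq r_0$. A convergent sequence of this form converges exponentially, by the Jordan decomposition. Both terms in Eq. (A2) are therefore exponentially close to the same limit.

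These estimates are uniform over the ranges (A1), which proves Eq. (12).
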